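\documentclass[10pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\def\e{\epsilon}
\def\T{\mathcal{T}}
\def\Q{\mathcal{Q}}
\def\PMF{\mathcal{PMF}}
\def\leb{\textup{Leb}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Word length statistics for Teichm\"uller geodesics:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gadre, Maher and Tiozzo proved that the ratio of word length to relative
length diverges along a Lebesgue-typical Teichm\"uller ray, and converges
along a ray chosen by a random walk with finite first moment in the word
metric. We give a short proof of their theorem under the same hypotheses.
Divergence comes from one function, the largest modulus of a flat cylinder,
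whose mean is infinite by $SL(2,\mathbb{R})$-invariance. Convergence comes
from a pigeonhole argument for intersection numbers and the law of large
numbers. The proof needs no counting of cylinders and no description of
Teichm\"uller geodesics in the thin part.
\end{abstract}

\tableofcontents

\section{Introduction}

The flat torus already shows the main idea. A point $z=x+iy$ of the upper
half-plane represents a torus containing a flat cylinder of modulus $y$. The
height $y$ is not integrable over the usual fundamental domain of
$SL(2,\mathbb{Z})$, because the area form is $dx\,dy/y^2$. Its time average
along a typical geodesic is therefore infinite. On the other hand, the
integral of $y$ along a geodesic is the Euclidean length of that geodesic. For
a semicircle of large radius $r$ this is $\pi r$, while the semicircle crosses
about $2r$ translates of the fundamental domain. So the time integral of the
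modulus is controlled by word length, and word length must grow faster than
linearly. We shall see that this argument works for every surface.

\subsection{Mapping class groups}

Let $S$ be a connected orientable hyperbolic surface of finite type, possibly
with punctures, other than the three-punctured sphere. Let $G=Mod(S)$, and let
$\T$ be the Teichm\"uller space of $S$, with Teichm\"uller metric $d_\T$ and
Thurston boundary $\PMF$. The \emph{thin part} $\T_\e$ consists of the
surfaces with a closed geodesic of hyperbolic length at most $\e$. A finite
generating set defines a \emph{word metric} $d_G$. Adding to it the stabilizer
of one curve from each $G$-orbit of curves defines the \emph{relative metric}
$d_{rel}\le d_G$.

Fix $X_0\in\T$. We compare two measures on $\PMF$: a measure $\leb$ in the
Lebesgue class, and the \emph{harmonic measure} $\nu$, which is the law of
$\lim w_nX_0$ for a random walk $w_n$ on $G$. Both are carried by uniquely
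ergodic foliations, so both can be regarded as measures on geodesic rays
$\gamma$ from $X_0$. For each $t$, choose any $h_t\in G$ minimizing
$d_\T(\gamma_t,h_tX_0)$, and set
\[
\rho(\gamma):=\lim_{\substack{t\to\infty\\ \gamma_t\notin\T_\e}}
\frac{d_G(1,h_t)}{d_{rel}(1,h_t)} .
\]
Our purpose is to reprove the main theorem of \cite{GMT}.

\begin{theorem}[Gadre--Maher--Tiozzo]\label{main}
Let $\mu$ be a probability measure on $G$ with
$\sum_g \mu(g)\,d_G(1,g)<\infty$. Suppose that the semigroup generated by its
support is a non-elementary subgroup, and let $\nu$ be its harmonic measure.
There is a constant $0<c<\infty$ such that the following holds for all
sufficiently small $\e>0$. For both $\leb$ and $\nu$, almost every ray from
$X_0$ lies outside $\T_\e$ at arbitrarily large times, and
\[
\rho(\gamma)=
\begin{cases}
\infty & \text{for $\leb$-almost every $\gamma$,}\\
c & \text{for $\nu$-almost every $\gamma$.}
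\end{cases}
\]
\end{theorem}

The two sets of rays are disjoint, which gives the following.

\begin{corollary}[\cite{GMT}]
For such $\mu$, the measures $\nu$ and $\leb$ are mutually singular.
\end{corollary}

Winding around a cusp was used to distinguish harmonic from Lebesgue measure
by Guivarc'h and Le Jan \cite{GL}. For mapping class groups the question was
raised by Kaimanovich and Masur \cite{KM}, and Gadre \cite{Ga1} answered it
for finitely supported $\mu$. Kim and Zimmer \cite{KZ} have since obtained
singularity results for Patterson--Sullivan measures of subgroups. The choice
of metric in the moment condition matters: Eskin and Rafi \cite{ER} construct
walks with an exponential moment in $d_\T$ whose harmonic measure is in the
Lebesgue class.

The only earlier proof of Theorem \ref{main} that we know is the original one.
Gadre \cite{Ga2} sharpened its Lebesgue half to a lower bound of order
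$t\log t$ for word length. He uses exponential mixing and the Siegel--Veech
formula, together with the comparison between excursions and word length from
\cite{GMT}. We do not treat that refinement here, nor the separate results of
\cite{GMT} on Fuchsian groups.

\subsection{Outline of the paper}

We keep the general plan of \cite{GMT}: an infinite ergodic average for
$\leb$, and linear drift with coarse monotonicity for $\nu$. We also quote the
same general background, which is stated in Theorems \ref{rays}, \ref{MV},
\ref{MM} and \ref{walk}. Three direct arguments supply the rest.

\begin{enumerate}
\item The time integral of the largest cylinder modulus $M$ is bounded by word
length plus elapsed time (Proposition \ref{twist}). The proof looks at just
two straight segments in each cylinder. It replaces the horoball excursions of
\cite{GMT}, and Rafi's theorems on short curves and on flat versus hyperbolic
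twisting \cite{Ra1}.
\item The mean of $M$ is infinite (Proposition \ref{mean}). The proof is
Fatou's lemma. It replaces the quadratic counting theorems of Masur
\cite{Ma4} and Eskin--Masur \cite{EM}, and the estimates on horoball
packings.
\item Word length is coarsely monotone along the thick part of a geodesic
(Proposition \ref{mono}). This statement is from \cite{GMT}, where it is
deduced from Rafi's no-backtracking theorem \cite{Ra2}. We obtain it from the
pigeonhole principle instead.
\end{enumerate}

Section \ref{s:prelim} contains the background and the two geometric
estimates. Section \ref{s:leb} treats Lebesgue measure. Section \ref{s:hit}
treats harmonic measure, with Birkhoff's theorem in place of the sublinear
tracking lemma of \cite{Ti}.

Several ideas below have precedents. The relation between the peak modulus of
a cylinder and twisting is known from \cite{Ra1,CRS}. Averages over circles in
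Teichm\"uller discs are a basic tool of \cite{EM}, and non-integrability of
functions like $M$ also follows from the volume asymptotics in \cite{Ga2}. The
dichotomy in the proof of Proposition \ref{mono} is the thick case of
\cite[Proposition 3.7]{Ra1}. The annular case of Lemma \ref{pigeon} is in the
spirit of Leininger's proof of Behrstock's inequality, recorded in
\cite{Man}. Returns of a two-sided sample path to its geodesic go back to
\cite{KM}; see also \cite{Ti,DH}.

\subsection{Notation}

A \emph{curve} is an isotopy class of essential, non-peripheral simple closed
curves, and $i$ is geometric intersection number. We write $a\lesssim b$ if
$a\le Kb+K$ for a constant $K$, and $a\asymp b$ if also $b\lesssim a$.
Constants may depend on $S$, on $X_0$, on the generators, on the marking fixed
below, and on the parameters $R$ and $A$ when these appear. The cutoff
$\lfloor a\rfloor_A$ equals $a$ if $a\ge A$, and $0$ otherwise.

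\section{Preliminaries from Teichm\"uller theory}\label{s:prelim}

Sections \ref{s:quad}--\ref{s:near} collect standard material. In Sections
\ref{s:twist} and \ref{s:mono} we prove the two estimates on word length. Both
hold for every Teichm\"uller geodesic.

\subsection{Quadratic differentials and geodesic rays}\label{s:quad}

Let $\pi\colon\Q\to\T$ be the bundle of unit area quadratic differentials,
with at worst simple poles at the punctures. The group $SL(2,\mathbb{R})$ acts
on $\Q$ through the flat charts, commuting with $G$. Let $r_\theta$ be
rotation by $\theta$, let $a_t=\mathrm{diag}(e^t,e^{-t})$, and put
$q_t=a_tq$. Then $t\mapsto\pi(q_t)$ is a unit speed geodesic.

A foliation is \emph{uniquely ergodic} if it has positive intersection with
every curve and has only one transverse measure up to scale.

\begin{theorem}\label{rays}
Let $F\in\PMF$ be uniquely ergodic.
\begin{enumerate}
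\item[(a)] \textup{\cite{HM,Ma3}} Over each point of $\T$ there is a unique
$q\in\Q$ with vertical foliation in the class $F$, and $\pi(q_t)\to F$ as
$t\to\infty$.
\item[(b)] \textup{\cite{Ma1}} If $q$ and $q'$ both have vertical foliation in
the class $F$, then $d_\T(\pi(q_{t+s}),\pi(q'_t))\to0$ as $t\to\infty$, for
some $s\in\mathbb{R}$.
\item[(c)] \textup{\cite[Section 1.4]{KM}} If $X_n\to F$ and $d_\T(X_n,X'_n)$
is bounded, then $X'_n\to F$. If $F'\neq F$ is also uniquely ergodic, there is
a unique geodesic line $[F',F]$ with horizontal foliation $F'$ and vertical
foliation $F$. Its distance from $X_0$ is a measurable function of $(F',F)$.
\end{enumerate}
\end{theorem}

Let $\lambda$ be the Masur--Veech measure on $G\backslash\Q$. It is carried by
the principal stratum, where it is induced by Lebesgue measure in period
coordinates. In particular, non-empty open sets have positive measure. A Borel
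set $E\subset\PMF$ is $\leb$-null exactly when the differentials with vertical
foliation in $E$ form a null set for the lift of $\lambda$ to $\Q$; see
\cite[Section 2]{ABEM}.

\begin{theorem}[Masur \cite{Ma2}, Veech \cite{Ve}]\label{MV}
The measure $\lambda$ is finite, $SL(2,\mathbb{R})$-invariant, and ergodic for
the flow $a_t$. Moreover, $\leb$-almost every foliation is uniquely ergodic.
\end{theorem}

We normalize $\lambda$ to have mass one.

\subsection{Curve complex and subsurface projections}

We use the conventions of \cite{MM2}. Subsurfaces $Y\subseteq S$ are connected
and essential, and are not pairs of pants. If $Y$ is not an annulus, a curve
$\beta$ meeting $Y$ is projected to the curve complex $\mathcal{C}(Y)$ by
closing up the arcs of $\beta\cap Y$ along $\partial Y$. If $Y$ is an annulus,
the projection consists of the lifts of $\beta$ that cross the annular cover.
We write $d_Y$ for the diameter of the union of two projections, and
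$d_\alpha$ when $Y$ is the annulus with core $\alpha$.

The annular distance can be read in the universal cover. Let $\tilde\alpha$ be
a lift of $\alpha$, let $\tau$ generate its stabilizer, and let $\tilde\beta$
and $\tilde\beta'$ be lifts of $\beta$ and $\beta'$ crossing $\tilde\alpha$.
The two corresponding arcs in the annular cover have intersection number
\[
J=\#\{j\in\mathbb{Z}:\text{ the endpoints of $\tau^j\tilde\beta'$ link those
of $\tilde\beta$}\}.
\]
Distinct arcs are at distance one more than their intersection number, so
\begin{equation}\label{annular}
J\le d_\alpha(\beta,\beta')\le J+3 .
\end{equation}

Fix a complete clean marking $m$. For us it is a finite set of curves such
that every curve crosses one of them. Its projections to all subsurfaces are
non-empty and have uniformly bounded diameter. For $g,h\in G$ we abbreviate
$d_Y(gm,hm)$ to $d_Y(g,h)$.

\begin{theorem}[Masur--Minsky \cite{MM1,MM2}]\label{MM}
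For $g,h\in G$ we have
\begin{equation}\label{rel}
d_{rel}(g,h)\asymp d_S(g,h)\lesssim d_\T(gX_0,hX_0).
\end{equation}
There is $A_0$ such that, for each $A\ge A_0$,
\begin{equation}\label{formula}
d_G(g,h)\asymp\sum_{Y\subseteq S}\lfloor d_Y(g,h)\rfloor_A .
\end{equation}
\end{theorem}

\subsection{Flat lengths near a lattice point}\label{s:near}

By Mumford compactness, every point outside $\T_\e$ is within some distance
$D_\e$ of the lattice $GX_0$. Conversely, any given bounded neighbourhood of
$GX_0$ misses $\T_\e$ once $\e$ is small enough. We say that $q\in\Q$ is
\emph{$R$-near} $g\in G$ if $d_\T(\pi(q),gX_0)\le R$.

Let $\ell_q(\alpha)$ be the flat length of a curve $\alpha$. Let $x_q(\alpha)$
and $y_q(\alpha)$ be its intersection numbers with the vertical and horizontal
foliations of $q$. These are the total horizontal and vertical variations of a
flat geodesic representative, so
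\[
\max(x_q,y_q)\le \ell_q\le x_q+y_q .
\]
Along the flow we have $x_{q_t}=e^tx_q$, $y_{q_t}=e^{-t}y_q$ and
$\ell_q\le e^{|t|}\ell_{q_t}$. Put
$i(\alpha,gm)=\max_{\beta\in gm}i(\alpha,\beta)$, which is at least $1$.

\begin{lemma}\label{compact}
For each $R$ there is $L\ge1$ with the following property. If $q$ is $R$-near
$g$, then for every curve $\alpha$ and every $\beta\in gm$,
\[
\frac1L\le\frac{i(\alpha,gm)}{L}\le\ell_q(\alpha)\le L\,i(\alpha,gm),
\qquad \ell_q(\beta)\le L .
\]
\end{lemma}

\begin{proof}
We may take $g=1$. The ratio $(x_q(\alpha)+y_q(\alpha))/i(\alpha,m)$ extends
to a positive continuous function on the compact space
$\{q:\ q\text{ is $R$-near }1\}\times\PMF$. This gives the first chain of
inequalities. Since $m$ is finite, enlarging $L$ gives the last one.
\end{proof}

\subsection{Cylinders and twisting}\label{s:twist}

A \emph{cylinder} of $q$ is a maximal open annulus, free of zeros and
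punctures, which is foliated by parallel closed flat geodesics. Its core is a
curve, and different cylinders have different cores \cite{St}. Its
\emph{modulus} is its area divided by the square of its circumference. Define
\[
M(q):=\sup\{\text{modulus of }C:\ C\text{ is a cylinder of }q\},
\]
with $\sup\emptyset=0$. This function is $G$-invariant. By Lemma
\ref{compact}, $M(q)\le L^2$ whenever $q$ is $R$-near an element of $G$.

We need one standard fact about flat geodesics. If lifts of two closed flat
geodesics to the universal cover cross transversally at a regular point, then
their endpoints are linked. Indeed, the metric completion of the universal
cover is CAT(0), so the two lifts meet nowhere else. In the punctured case
geodesics are taken in this completion; see \cite[Section 2]{MiT}.

\begin{proposition}\label{twist}
If $T\ge 0$, $q_0$ is $R$-near $g$, and $q_T$ is $R$-near $h$, then
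\[
\int_0^T M(q_t)\,dt\ \lesssim\ T+d_G(g,h).
\]
\end{proposition}

\begin{proof}
The flow carries cylinders to cylinders. If a cylinder $C$ of $q_0$ has area
$\Delta$ and circumference vector $v=(x,y)$, then its modulus at time $t$ is
\[
M_C(t)=\frac{\Delta}{e^{2t}x^2+e^{-2t}y^2}.
\]
Put $B=\max(A_0,5L^2)$, and call $C$ \emph{large} if $M_C$ exceeds $B$
somewhere on $[0,T]$.

Let $C$ be large, with core $\alpha$. As $M_C(0)$ and $M_C(T)$ are at most
$L^2$, the function $M_C$ has a critical point $t_C\in(0,T)$. Hence
$e^{t_C}|x|=e^{-t_C}|y|\neq0$, and
\[
M_C(t)=\frac{M_C^*}{\cosh 2(t-t_C)},\qquad
\text{where } M_C^*=\frac{\Delta}{2|xy|}>B .
\]
The vertical component of the circumference vector is the larger one at time
$0$, and the horizontal component is the larger one at time $T$. So Lemma
\ref{compact} gives
\begin{equation}\label{ends}
|y|\ge\frac1{2L},\qquad e^T|x|\ge\frac1{2L}.
\end{equation}

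We claim that $d_\alpha(g,h)\ge M^*_C$. Choose $\beta\in gm$ and
$\beta'\in hm$ crossing $\alpha$, and take flat geodesic representatives.
These remain geodesic under the flow, and each contains a straight segment
running across $C$. Develop the universal cover of $C$, in the metric $q_0$,
onto a strip with deck translation $v$. Let $u=(u_1,u_2)$ and $u'=(u'_1,u'_2)$
be the vectors of the two segments, oriented so that
$\det(v,u)=\det(v,u')=\Delta$. By Lemma \ref{compact},
\[
|u_2|\le\ell_{q_0}(\beta)\le L,\qquad e^T|u'_1|\le\ell_{q_T}(\beta')\le L .
\]
The determinants agree, so $u'-u=\kappa v$ for some real $\kappa$. Using
$xu_2-yu_1=\Delta$ and then \eqref{ends}, we find
\[
\kappa=\frac{u_1'-u_1}{x}=\frac{\Delta}{xy}+\frac{u'_1}{x}-\frac{u_2}{y},
\qquad\text{so}\qquad |\kappa|\ge 2M_C^*-4L^2 .
\]
The translate of the second segment by $jv$ crosses the first one inside the
strip precisely when $j$ lies in a certain open interval of length $|\kappa|$.
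Each such integer $j$ gives a linked pair of lifts. By \eqref{annular},
$d_\alpha(g,h)\ge|\kappa|-1\ge M_C^*$, as claimed.

On $[0,T]$ we have $M(q_t)\le B+\sum_{C\text{ large}}M_C(t)$, and
$\int_{\mathbb{R}}M_C(t)\,dt=\frac\pi2M_C^*$. The large cylinders have
distinct cores and satisfy $M_C^*>A_0$. Therefore
\[
\int_0^TM(q_t)\,dt\le BT+\frac\pi2\sum_\alpha\lfloor
d_\alpha(g,h)\rfloor_{A_0},
\]
and \eqref{formula} finishes the proof.
\end{proof}

\subsection{Coarse monotonicity for the word metric}\label{s:mono}

The second estimate rests on a topological lemma.

\begin{lemma}\label{pigeon}
Let $Y$ be a proper subsurface, and let $\alpha$ be a boundary curve of $Y$,
or its core if $Y$ is an annulus. Suppose that the curves $\beta$ and $\beta'$
both cross $\alpha$, and that
\[
i(\beta,\beta')\le N\,i(\beta,\alpha).
\]
Then $d_Y(\beta,\beta')$ is bounded by a constant depending only on $N$.
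\end{lemma}

\begin{proof}
We may assume $\beta\ne\beta'$. Realize all curves as geodesics in a
hyperbolic metric. The $n=i(\beta,\alpha)$ points of $\beta\cap\alpha$ cut
$\beta$ into $n$ open arcs. For each of these points, add the numbers of
crossings with $\beta'$ on the arc before it and on the arc after it. These
$n$ sums total at most $2i(\beta,\beta')\le 2Nn$. So at some point
$p\in\beta\cap\alpha$ the sum is at most $2N$.

Suppose $Y$ is not an annulus. Some arc of $\beta\cap Y$ starts at $p$. Its
interior lies in one of the two arcs next to $p$, and so meets $\beta'$ at
most $2N$ times. Closing up this arc and any arc of $\beta'\cap Y$ gives two
curves in $Y$ whose intersection number is bounded in terms of $N$. This
bounds their distance in $\mathcal{C}(Y)$ \cite[Lemma 2.1]{MM1}.

Suppose $Y$ is an annulus. Choose lifts $\tilde\alpha$ and $\tilde\beta$
crossing at a lift of $p$, and take $\tau$ and $\tilde\beta'$ as in
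\eqref{annular}. Let $\tilde\alpha_-$ and $\tilde\alpha_+$ be the lifts of
$\alpha$ that $\tilde\beta$ crosses just before and just after $\tilde\alpha$.
The lines $\tau^j\tilde\beta'$ are pairwise disjoint, so at most $2N+1$ of
them cross $\tilde\beta$ strictly between $\tilde\alpha_-$ and
$\tilde\alpha_+$. One which crosses $\tilde\beta$ elsewhere must meet
$\tilde\alpha_-$ or $\tilde\alpha_+$, since it also crosses $\tilde\alpha$.

Now $\tilde\alpha$ and the lines $\tau^{-j}\tilde\alpha_+$ are distinct sides
of a single convex component of the complement of the lifts of $\alpha$. The
geodesic $\tilde\beta'$ enters this component through $\tilde\alpha$, so it
meets at most one other side. Thus $\tau^j\tilde\beta'$ meets $\tilde\alpha_+$
for at most one $j$, and the same holds for $\tilde\alpha_-$. Hence
$J\le 2N+3$ in \eqref{annular}.
\end{proof}

\begin{proposition}\label{mono}
Let $r\le s\le t$, and suppose that $q_r$, $q_s$, $q_t$ are $R$-near $f$, $g$,
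$h$ respectively. Then $d_G(f,g)\lesssim d_G(f,h)$.
\end{proposition}

\begin{proof}
We may take $s=0$. Let $Y$ be a proper subsurface, with $\alpha$ as in Lemma
\ref{pigeon}. By Lemma \ref{compact}, one of $x_{q_0}(\alpha)$ and
$y_{q_0}(\alpha)$ is at least $1/(2L)$.

Suppose it is $x_{q_0}(\alpha)$. Then $\ell_{q_t}(\alpha)\ge e^t/(2L)$, so
Lemma \ref{compact} gives $\beta\in hm$ with $i(\beta,\alpha)\ge e^t/(2L^2)$.
Choose $\beta'\in gm$ crossing $\alpha$. By the same lemma,
\[
i(\beta,\beta')\le L\,\ell_{q_0}(\beta)\le Le^t\ell_{q_t}(\beta)\le L^2e^t
\le 2L^4\,i(\beta,\alpha).
\]
Lemma \ref{pigeon} now gives $d_Y(g,h)\le A$, for a constant $A\ge A_0$
depending only on $L$. If instead $y_{q_0}(\alpha)\ge1/(2L)$, the same
argument in backward time gives $d_Y(f,g)\le A$. In both cases
$d_Y(f,g)\le d_Y(f,h)+A$, and therefore
\[
\lfloor d_Y(f,g)\rfloor_{2A}\le 2\lfloor d_Y(f,h)\rfloor_A .
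\]
For $Y=S$, we use \eqref{rel} and the fact that the orbit map $G\to\T$ is
Lipschitz:
\[
d_S(f,g)\lesssim d_\T(fX_0,gX_0)\le d_\T(fX_0,hX_0)+4R\lesssim d_G(f,h).
\]
Sum over $Y$ and apply \eqref{formula} with the cutoffs $2A$ and $A$.
\end{proof}

\section{Lebesgue measure sampling}\label{s:leb}

In Section \ref{s:mean} we show that $M$ has infinite mean. In Section
\ref{s:word} we deduce the first half of Theorem \ref{main}, passing from a
typical differential to a typical ray from the given point $X_0$.

\subsection{Average modulus}\label{s:mean}

The average modulus of a cylinder over a circle in a Teichm\"uller disc equals
its modulus at the centre. On a large circle, almost all of this average comes
from a very short arc. This is incompatible with integrability.

\begin{proposition}\label{mean}
$\displaystyle\int M\,d\lambda=\infty$.
\end{proposition}

\begin{proof}
A cylinder persists under a small change of period coordinates, with an
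arbitrarily small loss of modulus. So $M$ is lower semicontinuous on the
principal stratum. A differential with rational periods is tiled by squares,
and so has a cylinder. Hence $M>0$ on a set of positive measure.

Let $P_t(\theta)=(e^{2t}\cos^2\theta+e^{-2t}\sin^2\theta)^{-1}$. The
substitution $\tan\phi=e^{-2t}\tan\theta$ shows that $P_t$ has mean $1$ on the
circle. Also $P_t\to0$ almost everywhere as $t\to\infty$. A cylinder of $q$
with modulus $b$ and direction $\theta_0$ has modulus $bP_t(\theta+\theta_0)$
in $a_tr_\theta q$. Since $(z-1)^+=z-\min(z,1)$, we get
\[
\Phi_t(q):=\frac1{2\pi}\int_0^{2\pi}\bigl(M(a_tr_\theta q)-1\bigr)^+d\theta
\ \ge\ b-\frac1{2\pi}\int_0^{2\pi}\min(bP_t,1)\,d\theta .
\]
The last integral tends to $0$ by bounded convergence. Taking the supremum
over cylinders gives $\liminf_{t\to\infty}\Phi_t(q)\ge M(q)$. By Fatou's lemma
and the invariance of $\lambda$,
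\[
\int M\,d\lambda\le\liminf_{n\to\infty}\int\Phi_n\,d\lambda
=\int(M-1)^+\,d\lambda .
\]
If $M$ were integrable, this would give $\int\min(M,1)\,d\lambda=0$. That is
false, because $M>0$ on a set of positive measure.
\end{proof}

\subsection{The word metric}\label{s:word}

\begin{proof}[Proof of Theorem \ref{main} (Lebesgue measure)]
Apply Birkhoff's theorem to $\min(M,n)$ and let $n\to\infty$. By Proposition
\ref{mean}, almost every $q\in\Q$ satisfies
\begin{equation}\label{diverge}
\frac1t\int_0^tM(q_s)\,ds\longrightarrow\infty .
\end{equation}
By ergodicity, for almost every $q$ the point $\pi(q_t)$ also comes within
distance $1$ of $GX_0$ at arbitrarily large times. The set $\Omega$ of
differentials with both properties is flow invariant. The vertical foliations
of a $\sigma$-compact conull subset of $\Omega$ form a Borel set of full
Lebesgue measure. Thus $\leb$-almost every $F\in\PMF$ is uniquely ergodic and
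is the vertical foliation of some $q\in\Omega$.

Let $\gamma$ be the ray from $X_0$ to such an $F$. By Theorem \ref{rays}(b),
after moving $q$ along its orbit we have $d_\T(\gamma_t,\pi(q_t))\to0$. In
particular $\gamma$ returns to the $2$-neighbourhood of $GX_0$ at arbitrarily
large times, and this neighbourhood misses $\T_\e$ for small $\e$.

Put $R=D_\e+\sup_{t\ge0}d_\T(\gamma_t,\pi(q_t))$. Then $q_0$ is $R$-near $1$,
and $q_t$ is $R$-near $h_t$ whenever $\gamma_t\notin\T_\e$. Along these times,
Proposition \ref{twist} and \eqref{diverge} give $d_G(1,h_t)/t\to\infty$,
while \eqref{rel} gives $d_{rel}(1,h_t)\lesssim t+D_\e$. Hence
$\rho(\gamma)=\infty$.
\end{proof}

\section{Hitting measure sampling}\label{s:hit}

Section \ref{s:walk} recalls that both metrics grow linearly along a sample
path. In Section \ref{s:inter} we transfer this to the geodesic, by applying
Proposition \ref{mono} between consecutive visits of the path to a fixed
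neighbourhood of the geodesic.

\subsection{Random walks}\label{s:walk}

Let $\omega=(g_n)_{n\in\mathbb{Z}}$ be independent with law $\mu$. Define
$w_0=1$ and $w_n=w_{n-1}g_n$ for all $n\in\mathbb{Z}$. The shift $\sigma$ on
$(G^{\mathbb{Z}},\mu^{\mathbb{Z}})$ is ergodic, and
$w_k(\sigma^n\omega)=w_n^{-1}w_{n+k}$. The backward path $(w_{-n})_{n\ge0}$ is
independent of the forward path. It is the walk of the reflected measure
$g\mapsto\mu(g^{-1})$, which satisfies the same hypotheses as $\mu$.

\begin{theorem}\label{walk}
Let $\mu$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(a)] \textup{(\cite{KM}; see \cite{FM} for punctures.)} Almost surely
$w_nX_0$ converges to a uniquely ergodic foliation as $n\to\infty$. The law
$\nu$ of the limit has no atoms.
\item[(b)] \textup{(\cite{MaT}.)} There is $c_2>0$ such that
$d_{rel}(1,w_n)/n\to c_2$ almost surely.
\end{enumerate}
\end{theorem}

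By Kingman's theorem and the moment hypothesis, $d_G(1,w_n)/n$ converges
almost surely to a finite constant $c_1$. As $d_G\ge d_{rel}$, we have
$c_1\ge c_2$. The constant in Theorem \ref{main} will be $c=c_1/c_2$.

\subsection{Return times and intermediate times}\label{s:inter}

\begin{proof}[Proof of Theorem \ref{main} (harmonic measure)]
The limits $F^\pm=\lim_{n\to\infty}w_{\pm n}X_0$ are independent and have no
atoms, so they are almost surely distinct. Let
$D(\omega)=d_\T(X_0,[F^-,F^+])$, and note that
\[
D(\sigma^n\omega)=d_\T(w_nX_0,[F^-,F^+]).
\]
Fix $R_0$ such that $D\le R_0$ with positive probability. By Birkhoff's
theorem, the positive integers $n_1<n_2<\cdots$ at which
$D(\sigma^n\omega)\le R_0$ almost surely have a positive density. Hence
$n_{k+1}/n_k\to1$. The strong law of large numbers for the variables
$d_G(1,g_n)$ then gives
\begin{equation}\label{gap}
d_G(w_{n_k},w_{n_{k+1}})\le\sum_{n_k<n\le n_{k+1}}d_G(1,g_n)=o(n_k).
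\end{equation}

Let $\gamma$ be the ray from $X_0$ to $F^+$; its law is $\nu$. By Theorem
\ref{rays}(b), we may parameterize $[F^-,F^+]$ as $\pi(q_t)$ so that
$d_\T(\gamma_t,\pi(q_t))\to0$. Choose $t_k$ such that $q_{t_k}$ is $R_0$-near
$w_{n_k}$.

We have $t_k\to+\infty$. Indeed, $w_{n_k}X_0\to F^+$, so $(t_k)$ has no
bounded subsequence. Along a subsequence tending to $-\infty$, Theorem
\ref{rays}(a) and (c) would give $w_{n_k}X_0\to F^-\neq F^+$. In particular
$\gamma$ returns to the $(R_0+1)$-neighbourhood of $GX_0$ at arbitrarily large
times, and this neighbourhood misses $\T_\e$ for small $\e$.

Now let $t$ be large, with $\gamma_t\notin\T_\e$. Then $q_t$ is
$(D_\e+1)$-near $h_t$. Let $k=k(t)$ be the largest index with $t_k\le t$, so
that $t_k\le t<t_{k+1}$, and $k\to\infty$ as $t\to\infty$. Proposition
\ref{mono}, with $R=\max(R_0,D_\e+1)$, and \eqref{gap} give
\[
d_{rel}(w_{n_k},h_t)\le d_G(w_{n_k},h_t)\lesssim d_G(w_{n_k},w_{n_{k+1}})
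=o(n_k).
\]
By the triangle inequality, $d_G(1,h_t)/n_k\to c_1$ and
$d_{rel}(1,h_t)/n_k\to c_2$. Hence $\rho(\gamma)=c_1/c_2$.
\end{proof}

\end{document}
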